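\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\tr}{tr}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tf}[1]{\left\langle #1\right\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Late time behaviour of Bianchi I magnetic cosmologies with a collisionless plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every expanding Bianchi I solution of the Einstein-Vlasov-Maxwell system with massive particles and no cosmological constant isotropises and approaches the Einstein-de Sitter model. The data may be large, the particles may be charged and an electric field may be present. We obtain asymptotic expansions and show that their coefficients parametrise the solutions. For uncharged particles and a pure magnetic field, this removes the smallness assumption in [H.~Lee and E.~Nungesser, arXiv:2312.00618]. For charged particles we find different optimal decay rates, with a transition when the plasma frequency is asymptotically one quarter of the Hubble variable.
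\end{abstract}

\section{Introduction}

Primordial magnetic fields and anisotropic expansion are among the modifications of the $\Lambda$CDM model which have been proposed in response to the Hubble tension, cf.\ the review \cite{DV}. The simplest space-times which accommodate both are those of Bianchi type I. Matter in the universe is largely ionised, so it is natural to let the particles in such a model feel the field and act as a source for it.

Here we determine the future behaviour of Bianchi I solutions of the Einstein-Vlasov-Maxwell system with finitely many species of massive particles of arbitrary charges. The cosmological constant is zero. We impose no smallness, reflection symmetry or alignment of the fields.

Magnetic Bianchi I models with a perfect fluid were analysed in \cite{LB}. For uncharged collisionless matter without a magnetic field, future completeness goes back to \cite{R95}. Isotropisation was shown for reflection symmetric data in \cite{R96,HU} and for small non-diagonal data in \cite{EN}. The closest result to ours is that of Lee and Nungesser \cite{LN}, who treat uncharged particles with a pure magnetic field, assuming that the shear, the field and the momenta are small. The recent work \cite{LLN} on the Einstein-Boltzmann system also concerns small data. Charged particles have been considered with a positive cosmological constant \cite{NT,Tchapnda} and near the Milne model \cite{BF}. In those settings the expansion is faster than here and is not driven by the particles.

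In our setting the plasma frequency and the Hubble variable $H$ both decay like $t^{-1}$, so charges are never negligible. The squared ratio of the two tends to a constant $\nu$, which can be read off from the initial data, see \eqref{nu}. Let $\hat P$ be the largest squared momentum of a particle. Let $\Sigma^\perp$ be the part of the Hubble normalised shear which is not axially symmetric about the magnetic field. We obtain the following rates.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
 & $\hat P$ & $\Sigma^\perp$\\ \hline
uncharged, no electric field & $t^{-4/3}$ & $t^{-1}$\\
$\nu>1/16$ & $t^{-1}$ & $t^{-1}$\\
$\nu=1/16$ & $t^{-1}(\ln t)^2$ & $t^{-1}(\ln t)^2$\\
$0<\nu<1/16$ & $t^{-1+\frac13\sqrt{1-16\nu}}$ & $t^{-1+\frac13\sqrt{1-16\nu}}$
\end{tabular}
\end{center}
The first row contains the rates of \cite{LN}, now for all data. The other rows are attained for an open and dense set of data. They follow from asymptotic expansions (Theorem \ref{expansion}) whose coefficients can be prescribed freely, subject to explicit constraints (Theorem \ref{scattering}).

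The linear oscillation behind these rates is known in the physics literature. Plasma modes on a FLRW background are studied in \cite{DFK}, and a Langmuir mode with a $t^{-1/6}$ envelope in a dust universe appears in \cite{MM}. See also \cite{FU} for Landau damping with a prescribed expansion. We show that such a mode governs all solutions of the nonlinear system, and we compute its effect on the geometry. The proof uses a monotone quantity, in the tradition of \cite{Wald,WE,HU}, followed by an asymptotic integration in the manner of Levinson \cite{CL}.

The paper is organised as follows. Section \ref{general} contains the equations and Section \ref{bianchi} their Bianchi I reduction. The future asymptotics are derived in Section \ref{future}. In Section \ref{prescribed} we construct the solutions with given asymptotics and deduce that the rates are optimal.

\section{The Einstein-Vlasov-Maxwell system}\label{general}

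We use units with $8\pi G=c=1$ and an orthonormal frame $\{e_\alpha\}$ of signature $(-,+,+,+)$. Greek indices take the values $0,\dots,3$ and the indices $a,b$ the values $1,2,3$. The species $s=1,\dots,N$ has mass $m_s>0$, charge $Q_s\in\R$ and distribution function $f_s$. The equations are
\begin{gather*}
G_{\alpha\beta}=\sum_s\int f_s\frac{p_\alpha p_\beta}{p^0}\,dp+F_{\alpha\gamma}{F_\beta}^{\gamma}-\frac14g_{\alpha\beta}F_{\gamma\delta}F^{\gamma\delta},\\
\nabla_\beta F^{\alpha\beta}=\sum_sQ_s\int f_s\frac{p^\alpha}{p^0}\,dp,\qquad \nabla_{[\gamma}F_{\alpha\beta]}=0,\\
p^\alpha e_\alpha(f_s)+\left(Q_s{F^a}_\beta p^\beta-\Gamma^a_{\beta\gamma}p^\beta p^\gamma\right)\frac{\partial f_s}{\partial p^a}=0,
\end{gather*}
where $p\in\R^3$ and $p^0=\sqrt{m_s^2+|p|^2}$ for the species $s$. Throughout, each initial $f_s$ is $C^1$, non-negative, compactly supported in $p$ and not identically zero. The system of \cite{LN} is the case $N=1$, $Q_1=0$ with vanishing electric field.

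\section{The Bianchi I symmetric Einstein-Vlasov-Maxwell system}\label{bianchi}

\subsection{Bianchi I space-times in a Fermi-propagated frame}

Let $e_0=\partial_t$ be the unit normal to the group orbits. We choose the invariant spatial frame to be Fermi-propagated, so that
\[
[e_0,e_a]=-\sum_b(H\delta_{ab}+\sigma_{ab})e_b,\qquad [e_a,e_b]=0,
\]
with $\sigma$ symmetric and trace-free. We use vector notation. For vectors and matrices $|\cdot|$ is the Euclidean norm, and $\tf{M}$ is the symmetric trace-free part of a matrix $M$. A dot denotes $d/dt$.

\subsection{The Maxwell and Vlasov equations}

Write $F_{a0}=E_a$ and $F_{ab}=\epsilon_{abc}h^c$. The Maxwell and Vlasov equations become
\begin{gather}
\dot h=-2Hh+\sigma h,\qquad \dot E=-2HE+\sigma E-\sum_sQ_s\int f_s\frac{p}{p^0}\,dp,\label{maxwell}\\
\partial_tf_s+\Big[-Hp-\sigma p+Q_s\Big(E+\frac{p}{p^0}\times h\Big)\Big]\cdot\partial_pf_s=0,\label{vlasov}\\
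\sum_sQ_sn_s=0,\qquad n_s=\int f_s\,dp.\label{gauss}
\end{gather}
The vector field in brackets has divergence $-3H$. Hence $\dot n_s=-3Hn_s$, and the constraint \eqref{gauss} is preserved. We define a time variable $\tau$ and a constant $\nu$ by
\begin{align}\label{nu}
\sum_sm_sn_s=3e^{-3\tau},\qquad \nu=\frac{3\sum_sQ_s^2n_s/m_s}{\sum_sm_sn_s}.
\end{align}
Then $\dot\tau=H$, and the square of the plasma frequency is $\sum_sQ_s^2n_s/m_s=\nu e^{-3\tau}$. We have $\nu=0$ exactly when all particles are uncharged.

\subsection{The Einstein field equations}

The energy density, the trace of the stress and the anisotropic stress are
\begin{align*}
\rho&=\sum_s\int f_sp^0\,dp+\tfrac12(|E|^2+|h|^2),\\
S&=\sum_s\int f_s\frac{|p|^2}{p^0}\,dp+\tfrac12(|E|^2+|h|^2),\\
\pi&=\Big\langle\sum_s\int f_s\frac{p\otimes p}{p^0}\,dp-E\otimes E-h\otimes h\Big\rangle.
\end{align*}
The Einstein equations, cf.\ (1.90)--(1.93) of \cite{WE}, read
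\begin{align}
&\dot H=-\tfrac32H^2-\tfrac14|\sigma|^2-\tfrac16S,\label{evH}\\
&\dot\sigma=-3H\sigma+\pi,\label{evsigma}\\
&\mathcal C:=3H^2-\rho-\tfrac12|\sigma|^2=0,\label{hamilton}\\
&j:=\sum_s\int f_sp\,dp+E\times h=0.\label{momentum}
\end{align}
Equations \eqref{maxwell}--\eqref{vlasov} give $\dot\rho=-3H\rho-HS-\tr(\sigma\pi)$. Using also \eqref{gauss} and \eqref{evsigma}, but not \eqref{evH}, one finds
\begin{align}\label{propagation}
\dot{\mathcal C}+3H\mathcal C=6H\big(\dot H+\tfrac32H^2+\tfrac14|\sigma|^2+\tfrac16S\big),\qquad \frac{dj}{dt}=-4Hj-\sigma j.
\end{align}
In particular the constraints propagate. By \eqref{hamilton}, $H$ never vanishes. An \emph{expanding solution} is a maximal solution of these equations with $H>0$. We identify solutions which differ by a translation of $t$.

We write
\[
\Sigma=\frac{\sigma}{H},\qquad B=\frac{|h|}{H},\qquad q=-1-\frac{\dot H}{H^2}.
\]
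If $h\neq0$, put $\hat h=h/|h|$ and
\[
\Sigma_+=-\tfrac12\hat h\cdot\Sigma\hat h,\qquad \Sigma^\perp=\Sigma+3\Sigma_+\langle\hat h\otimes\hat h\rangle.
\]
Thus $\perp$ is the orthogonal projection which removes the component along $\langle\hat h\otimes\hat h\rangle$. In the frame of \cite{LB,LN}, where $e_1=\hat h$, we have $\Sigma_\pm=\frac12(\Sigma_{22}\pm\Sigma_{33})$ and $|\Sigma^\perp|^2=2(\Sigma_-^2+\Sigma_{12}^2+\Sigma_{13}^2+\Sigma_{23}^2)$.

\subsection{The characteristic system}

Let data be given at $t_0$, and put $\tau_0=\tau(t_0)$. Let $K$ be the disjoint union of the supports of the $f_s(t_0,\cdot)$. On the $s$-th part of $K$ put $m=m_s$, $Q=Q_s$ and $d\mu=e^{3\tau_0}f_s(t_0,p)\,dp$. The characteristic $P(t,k)$ starting at $k\in K$ satisfies
\begin{align}\label{charac}
\dot P=-HP-\sigma P+Q\Big(E+\frac{P}{P^0}\times h\Big),\qquad P^0=\sqrt{m^2+|P|^2}.
\end{align}
The measures $e^{3\tau}f_s\,dp$ are transported by the characteristics. So for continuous functions $\phi_s$,
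\begin{align}\label{moments}
\sum_s\int f_s\phi_s(p)\,dp=e^{-3\tau}\int_K\phi(P)\,d\mu,
\end{align}
where $\phi=\phi_s$ on the $s$-th part. In particular
\begin{align}\label{mu}
\int m\,d\mu=3,\qquad \int Q\,d\mu=0,\qquad \int\frac{Q^2}{m}\,d\mu=\nu.
\end{align}
We regard $P$ as an element of $C(K;\R^3)$ with the supremum norm $\|\cdot\|$, and set $\hat P=\|P\|^2$. By \eqref{moments}, the evolution equations form an ordinary differential equation for $(\tau,H,\sigma,E,h,P)$ in a Banach space, whose right hand side is Lipschitz on bounded sets. The $f_s$ are recovered from the linear equation \eqref{vlasov}. Solutions therefore exist locally, are unique, and can be continued while these quantities stay bounded.

\subsection{The rescaled system}

For an expanding solution we use $\tau$ as time and denote $d/d\tau$ by a prime. Define
\[
b=e^{2\tau}h,\quad \cE=e^{2\tau}E,\quad w=e^{\tau/2}P,\quad x=e^{5\tau/2}\sigma,\quad \ell=e^{-3\tau/2}H^{-1}.
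\]
Then $\Sigma=\ell e^{-\tau}x$ and $P^0=\sqrt{m^2+e^{-\tau}|w|^2}$. Equations \eqref{maxwell}, \eqref{charac} and \eqref{evsigma} take the form
\begin{align}
b'&=\Sigma b,\label{b}\\
\cE'&=\Sigma\cE-\ell\int\frac{Qw}{P^0}\,d\mu,\label{E}\\
w'&=-\tfrac12w-\Sigma w+\ell Q\Big(\cE+e^{-\tau/2}\frac{w\times b}{P^0}\Big),\label{w}\\
x'&=-\tfrac12x+\ell\tf{\int\frac{w\otimes w}{P^0}\,d\mu-\cE\otimes\cE-b\otimes b}.\label{x}
\end{align}
The constraint \eqref{hamilton} becomes
\begin{align}\label{ell}
\ell^{-2}=1+\frac{e^{-\tau}}{3}\left[\int\frac{|w|^2}{P^0+m}\,d\mu+\frac12\left(|\cE|^2+|b|^2+e^{-\tau}|x|^2\right)\right].
\end{align}
We take \eqref{ell} as the definition of $\ell\in(0,1]$. Then \eqref{b}--\eqref{x} is a closed system for $v=(b,\cE,w,x)$.

\section{Future asymptotics}\label{future}

We first show that $v$ is bounded for all data. We then remove the linear plasma oscillation by a change of variables, after which all unknowns converge. The letter $C$ denotes constants which may depend on the data.

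\subsection{Global bounds and the dispersion of the momenta}

\begin{lem}\label{monotone}
Every expanding solution exists for all $t\geq t_0$, with $\tau\to\infty$, and is future causally geodesically complete. The quantity $Z=e^{3\tau}H^2$ satisfies
\begin{align}\label{Z}
0\leq Z(\tau)-1\leq(Z(\tau_0)-1)\,e^{-(\tau-\tau_0)},\qquad \tau\geq\tau_0.
\end{align}
\end{lem}

\begin{proof}
By \eqref{evH} we have $0<H\leq H(t_0)$, so \eqref{hamilton} bounds $\sigma$, $E$ and $h$. On finite intervals of $t$, the equations $\dot\tau=H$ and \eqref{charac} then bound $\tau$ and $\|P\|$. This gives global existence. From \eqref{hamilton}, \eqref{evH} and \eqref{mu} we obtain
\begin{align}
3(Z-1)&=\int\frac{|P|^2}{P^0+m}\,d\mu+\tfrac12e^{3\tau}\left(|E|^2+|h|^2+|\sigma|^2\right),\label{excess}\\
-3Z'&=\int\frac{|P|^2}{P^0}\,d\mu+\tfrac12e^{3\tau}\left(|E|^2+|h|^2+3|\sigma|^2\right).\nonumber
\end{align}
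Comparing term by term gives $0\leq Z-1\leq-Z'$, which implies \eqref{Z}. Since $\dot\tau=H\geq e^{-3\tau/2}$, we have $\tau\to\infty$. Inserting \eqref{Z} into \eqref{excess} yields
\begin{align}\label{rough}
|E|+|h|+|\sigma|\leq Ce^{-2\tau},\qquad |\Sigma|\leq Ce^{-\tau/2}.
\end{align}
Along a causal geodesic $p'=-p-\Sigma p$, so $p^0$ is bounded to the future. Hence the affine parameter $\int dt/p^0$ diverges.
\end{proof}

\begin{lem}\label{bounded}
For every expanding solution, $v$ is bounded on $[\tau_0,\infty)$.
\end{lem}

\begin{proof}
The bounds for $b$ and $\cE$ are contained in \eqref{rough}. The magnetic term in \eqref{w} is orthogonal to $w$. Therefore, uniformly on $K$,
\[
(|w|^2)'\leq(-1+2|\Sigma|)|w|^2+C|w|\leq\left(-\tfrac12+Ce^{-\tau/2}\right)|w|^2+C,
\]
and $w$ is bounded. Now \eqref{x} shows that $x'+\frac12x$ is bounded, and so is $x$.
\end{proof}

\subsection{The plasma oscillation}

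Consider a function of $\tau\geq0$ and of a variable in a Banach space. We call it $\cO(\phi)$ if, on each bounded set of that variable, both its norm and its Lipschitz constant are at most $C\phi(\tau)$. Clearly $\cO(\phi)\cO(\psi)=\cO(\phi\psi)$. The symbol $O$ keeps its usual meaning along a given solution.

As functions of $v$, the quantities $\ell-1$, $1/P^0-1/m$ and $\Sigma$ are $\cO(e^{-\tau})$. With
\[
u=-\int\frac Qm\,w\,d\mu,
\]
the system \eqref{b}--\eqref{x} can therefore be written as
\begin{align}
b'&=\cO(e^{-\tau}),\qquad \cE'=u+\cO(e^{-\tau}),\label{lin1}\\
w'&=-\tfrac12w+Q\cE+r,\qquad r=e^{-\tau/2}\frac Qm\,w\times b+\cO(e^{-\tau}),\label{lin2}\\
x'&=-\tfrac12x+\tf{\int\frac{w\otimes w}{m}\,d\mu-\cE\otimes\cE-b\otimes b}+\cO(e^{-\tau}).\label{lin3}
\end{align}
By \eqref{lin2} and \eqref{mu},
\begin{align}\label{u}
u'=-\tfrac12u-\nu\cE-\int\frac Qm\,r\,d\mu.
\end{align}
This suggests that $\cE$ behaves like a solution of
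\begin{align}\label{D}
D''+\tfrac12D'+\nu D=0.
\end{align}
The characteristic roots are $\lambda_\pm=\frac14(-1\pm\sqrt{1-16\nu})$. For $\nu>0$ their real parts lie in $(-\frac12,0)$. Define
\[
\omega(\tau)=\begin{cases}
e^{-\tau/4},&\nu>1/16\text{ or }\nu=0,\\
(1+\tau)e^{-\tau/4},&\nu=1/16,\\
e^{\lambda_+\tau},&0<\nu<1/16.
\end{cases}
\]
On $[0,\infty)$ the function $\omega$ decays exponentially and satisfies $\omega\geq e^{-\tau/4}$ and $\omega(\tau+\tau_*)\leq\omega(\tau)\omega(\tau_*)$. In particular $\int_\tau^\infty\omega^i\leq C\omega(\tau)^i$ for $i=1,2$.

Suppose that $\nu>0$. Let $\Phi(\tau)$ be the $2\times2$ matrix which maps $(D,D')(0)$ to $(D,D')(\tau)$ for solutions of \eqref{D}. Its determinant is $e^{-\tau/2}$, and so
\begin{align}\label{Phi}
|\Phi(\tau)|\leq C\omega(\tau),\qquad |\Phi(-\tau)|\leq Ce^{\tau/2}\omega(\tau),\qquad\tau\geq0.
\end{align}
We introduce new unknowns $y=(b,z,\xi,Y)$ by
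\begin{align}\label{change}
\begin{split}
(\cE,u)&=\Phi(\tau)z,\qquad w=-\frac Q\nu\,u+e^{-\tau/2}\xi,\\
x&=-2\tf{b\otimes b}+\frac1\nu\tf{\cE\otimes u}+e^{-\tau/2}Y.
\end{split}
\end{align}
Here $z\in\R^3\times\R^3$, $Y$ is symmetric and trace-free, and $\xi$ belongs to the closed subspace of $C(K;\R^3)$ given by
\begin{align}\label{xi}
\int\frac Qm\,\xi\,d\mu=0.
\end{align}
By \eqref{mu}, for each $\tau$ this is a bijection between $v$ and $y$. If $\nu=0$, then $Q=0$ and $u=0$, and we put instead
\begin{align}\label{change0}
\cE=z,\qquad w=e^{-\tau/2}\xi,\qquad x=-2\tf{b\otimes b+\cE\otimes\cE}+e^{-\tau/2}Y.
\end{align}

\begin{lem}\label{normal}
In terms of $y$, the system \eqref{b}--\eqref{x} has the form
\begin{align}\label{ysystem}
b'=\cO(e^{-\tau}),\qquad z'=\cO(\omega^2),\qquad \xi'=\cO(\omega),\qquad Y'=\cO(\omega^2).
\end{align}
For every expanding solution, $y$ is bounded to the future.
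\end{lem}

\begin{proof}
Let $\nu>0$. As functions of $y$ we have $v=\cO(1)$ and $\cE,u,w=\cO(\omega)$. So the error terms in \eqref{lin1}--\eqref{lin3} keep their order, and $r=\cO(e^{-\tau/2}\omega)$. From \eqref{lin1}, \eqref{lin2} and \eqref{u},
\begin{align}\label{zxi}
z'=\Phi(-\tau)\Big(\cO(e^{-\tau}),\,-\int\frac Qm\,r\,d\mu\Big),\qquad
\xi'=e^{\tau/2}\Big(r-\frac Q\nu\int\frac Qm\,r\,d\mu\Big).
\end{align}
With \eqref{Phi} this gives the claims for $z'$ and $\xi'$.

For $Y$ we use two identities. The first follows from \eqref{mu} and \eqref{xi}, and the second from \eqref{lin1} and \eqref{u}:
\begin{align}
\int\frac{w\otimes w}{m}\,d\mu&=\frac1\nu\,u\otimes u+e^{-\tau}\int\frac{\xi\otimes\xi}{m}\,d\mu,\label{stress}\\
(\cE\otimes u)'+\tfrac12\cE\otimes u&=u\otimes u-\nu\,\cE\otimes\cE+\cO(e^{-\tau/2}\omega^2).\label{virial}
\end{align}
Differentiating the last equation in \eqref{change} gives
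\[
e^{-\tau/2}Y'=x'+\tfrac12x+\tf{b\otimes b}+2\tf{b\otimes b}'-\frac1\nu\tf{(\cE\otimes u)'+\tfrac12\cE\otimes u}.
\]
Insert \eqref{lin3}, \eqref{stress} and \eqref{virial}. The terms $b\otimes b$, $u\otimes u$ and $\cE\otimes\cE$ all cancel. What remains is $\cO(e^{-\tau})+\cO(e^{-\tau/2}\omega^2)$. Since $e^{-\tau/2}\leq\omega^2$, we obtain $Y'=\cO(\omega^2)$.

Now consider an expanding solution. By Lemma \ref{bounded}, the terms $\cO(e^{-\tau})$ in \eqref{lin1}--\eqref{lin3} are $O(e^{-\tau})$ along it. Moreover $\|w\|\leq C\omega(|z|+\|\xi\|)$, so that $\|r\|\leq Ce^{-\tau/2}\omega(1+|z|+\|\xi\|)$. Hence \eqref{zxi} implies
\[
|z'|+\|\xi'\|\leq C\omega\,(1+|z|+\|\xi\|),
\]
and $z$ and $\xi$ are bounded by Gr\"onwall's inequality. The remainders in the equation for $Y'$ depend on $Y$ only through $x$, which is bounded. Thus $Y'=O(\omega^2)$ and $Y$ is bounded.

If $\nu=0$, then $z'=\Sigma z$ and $\xi'=-\Sigma\xi$ are $\cO(e^{-\tau})$. Equations \eqref{lin3} and \eqref{change0} give $Y'=\cO(e^{-\tau/2})=\cO(\omega^2)$. Along an expanding solution $\Sigma$ is integrable, so $z$ and $\xi$ are bounded. Then $Y$ is bounded as before.
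\end{proof}

\noindent{\bf Remark.} For $\nu>1/16$ the kinetic and the electric stress in \eqref{lin3} are both of size $e^{-\tau/2}$. This is also the decay rate of the homogeneous equation, so one would expect a resonance. The identity \eqref{virial} shows that their resonant parts cancel.\medskip

We call $D\colon\R\to\R^3$ a \emph{mode} if $\nu>0$ and $D$ solves \eqref{D}, or if $\nu=0$ and $D$ is constant. To a mode we associate
\[
\begin{aligned}
A&=-D'/\nu,& W&=-\tf{D\otimes A}&&\text{if }\nu>0,\\
A&=0,& W&=-2\tf{D\otimes D}&&\text{if }\nu=0.
\end{aligned}
\]
We also fix $\epsilon>0$ such that $e^{\epsilon\tau}\omega\to0$. The time $\varsigma=e^{-\epsilon\tau}$ brings $\tau=\infty$ to $\varsigma=0$.

\begin{lem}\label{limits}
Let $y$ be a bounded solution of \eqref{ysystem} on $[\tau_1,\infty)$, where $\tau_1\geq0$. Then $y$ has a limit $(b_\infty,z_\infty,\xi_\infty,Y_\infty)$. Define a mode by $(D,D')=\Phi(\tau)z_\infty$ if $\nu>0$, and by $D=z_\infty$ if $\nu=0$.
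\begin{enumerate}
\item We have $b-b_\infty=O(e^{-\tau})$, $\xi-\xi_\infty=O(\omega)$, $Y-Y_\infty=O(\omega^2)$ and
\begin{align}\label{Eu}
(\cE,u)-(D,D')=O(e^{-\tau/2}\omega).
\end{align}
If $\nu=0$, the last error is $O(e^{-\tau})$.
\item In the variable $\eta=e^\tau p-Q_se^{\tau/2}A$, the characteristic flow of \eqref{vlasov} between any two times in $[\tau_1,\infty]$ is a volume preserving $C^1$ diffeomorphism of $\R^3$. The flow from $\tau$ to $\infty$ differs from the identity by $O(\omega)$ on bounded sets. The characteristic $P(\cdot,k)$ ends at $\eta=\xi_\infty(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
The convergence and the estimates for $b$, $\xi$, $Y$ follow by integrating \eqref{ysystem}. For $\nu=0$ we also integrate $z'=O(e^{-\tau})$. For $\nu>0$, equations \eqref{Phi} and \eqref{zxi} give
\begin{align*}
|\Phi(\tau)(z-z_\infty)|&\leq C\int_\tau^\infty|\Phi(\tau-\tau_*)|\,e^{-\tau_*/2}\omega(\tau_*)\,d\tau_*\\
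&\leq Ce^{-\tau/2}\omega(\tau)\int_\tau^\infty\omega(\tau_*-\tau)^2\,d\tau_*,
\end{align*}
which is \eqref{Eu}.

Since $Q_s(e^{\tau/2}A)'=Q_se^{\tau/2}D$, the characteristic equation reads $\eta'=V_s(\tau,\eta)$, where
\[
V_s=-e^\tau\Sigma p+Q_se^{\tau/2}(\ell\cE-D)+\ell Q_se^{\tau/2}\frac{p}{p^0}\times b,\qquad p=e^{-\tau}\eta+Q_se^{-\tau/2}A.
\]
This vector field is divergence-free. The first part, together with $\Sigma=O(e^{-\tau})$ and $A=O(\omega)$, shows that on all of $\R^3$
\[
|V_s|\leq C\omega\,(1+|\eta|),\qquad |\partial_\eta V_s|\leq Ce^{-\tau/2}.
\]
In the time $\varsigma$, the vector field and its $\eta$-derivative therefore extend continuously by zero to $\varsigma=0$, and the vector field grows at most linearly. The statements about the flow follow from the standard theory of ordinary differential equations on a compact interval. Finally, along $P(\cdot,k)$ we have $\eta=\xi+O(\omega)$, by \eqref{change} and \eqref{Eu}, or by \eqref{change0}.
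\end{proof}

\subsection{Main results}

A set of \emph{asymptotic data} consists of a vector $b_\infty$, a symmetric trace-free matrix $Y_\infty$, non-negative functions $0\neq f_s^\infty\in C_c^1(\R^3)$, and a mode $D$ for the value $\nu=\sum_s(Q_s^2/m_s)\int f_s^\infty d\eta$. They are required to satisfy
\begin{align}\label{asconstraints}
\begin{aligned}
&\sum_sm_s\int f_s^\infty d\eta=3,&&\sum_sQ_s\int f_s^\infty d\eta=0,\\
&\sum_s\frac{Q_s}{m_s}\int f_s^\infty\eta\,d\eta=0,\quad&&\sum_s\int f_s^\infty\eta\,d\eta+D(\infty)\times b_\infty=0.
\end{aligned}
\end{align}
Note that $D(\infty)=0$ when $\nu>0$.

\begin{thm}\label{expansion}
Consider an expanding solution of the Einstein-Vlasov-Maxwell system with Bianchi I symmetry. There is a unique set of asymptotic data, with $\nu$ given by \eqref{nu}, such that as $\tau\to\infty$
\begin{align}
e^{2\tau}h&=b_\infty+O(e^{-\tau}),\label{exh}\\
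e^{2\tau}E&=D+O(e^{-\tau/2}\omega),\label{exE}\\
\Sigma&=e^{-\tau}\big(W-2\tf{b_\infty\otimes b_\infty}\big)+e^{-3\tau/2}Y_\infty+O(e^{-3\tau/2}\omega^2),\label{exSigma}\\
e^{3\tau}H^2&=1+\tfrac16e^{-\tau}\big(|b_\infty|^2+|D|^2+\nu|A|^2\big)+O(e^{-3\tau/2}\omega^2),\label{exH}\\
q&=\tfrac12+\tfrac1{12}e^{-\tau}\big(|b_\infty|^2+|D|^2+2\nu|A|^2\big)+O(e^{-3\tau/2}\omega^2),\label{exq}\\
\hat P^{1/2}&=e^{-\tau/2}|A|\max_s|Q_s|+O(e^{-\tau}),\label{exP}
\end{align}
and, uniformly in $\eta\in\R^3$,
\begin{align}\label{exf}
f_s\big(\tau,\,Q_se^{-\tau/2}A+e^{-\tau}\eta\big)=f_s^\infty(\eta)+O(\omega).
\end{align}
\end{thm}

\begin{proof}
By Lemma \ref{normal} we may apply Lemma \ref{limits}, which gives \eqref{exh} and \eqref{exE}. For $\nu>0$, each of $\cE\otimes u$, $|\cE|^2$ and $|u|^2$ differs by $O(e^{-\tau/2}\omega^2)$ from the corresponding expression in $D$ and $D'$. For $\nu=0$ the same holds for $\cE\otimes\cE$. Recall also that $e^{-\tau}\leq e^{-\tau/2}\omega^2$.

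Now \eqref{exSigma} follows from $\Sigma=\ell e^{-\tau}x$ and \eqref{change} or \eqref{change0}. The trace of \eqref{stress} gives
\[
\int\frac{|w|^2}{m}\,d\mu=\nu|A|^2+O(e^{-\tau/2}\omega^2),
\]
and for $\nu=0$ this is immediate from \eqref{change0}. Inserting it into \eqref{ell} gives \eqref{exH}. Inserting it into \eqref{evH}, written as
\[
q=\frac12+\frac14|\Sigma|^2+\frac{\ell^2e^{-\tau}}{6}\left[\int\frac{|w|^2}{P^0}\,d\mu+\frac12|\cE|^2+\frac12|b|^2\right],
\]
gives \eqref{exq}. We also have $P=Qe^{-\tau/2}A+e^{-\tau}(\xi_\infty+O(\omega))$, which implies \eqref{exP}.

Define $f_s^\infty$ by transporting $f_s$ to $\tau=\infty$ with the flow of Lemma \ref{limits}. It is $C^1$ and compactly supported, and the supports in $\eta$ are uniformly bounded. This gives \eqref{exf}. The flow preserves volume and $d\eta=e^{3\tau}dp$. So $\xi_\infty$ maps the $s$-th part of $K$ homeomorphically onto the support of $f_s^\infty$, and carries $\mu$ to $f_s^\infty d\eta$. The value of $\nu$ and the first three conditions in \eqref{asconstraints} follow from \eqref{mu} and \eqref{xi}. Since $\int Q\,d\mu=0$, we have
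\begin{align}\label{j}
e^{4\tau}j=\int\xi\,d\mu+\cE\times b,
\end{align}
and the last condition is the limit of \eqref{momentum}.

For uniqueness, note that a non-zero mode is never $o(e^{-\tau/2})$. So \eqref{exE} determines $D$. Then \eqref{exh}, \eqref{exSigma} and \eqref{exf} determine the remaining data.
\end{proof}

To express the result in terms of $t$, we put
\[
R(t)=\begin{cases}
t^{-1},&\nu>1/16,\\
t^{-1}(\ln t)^2,&\nu=1/16,\\
t^{-1+\frac13\sqrt{1-16\nu}},&0<\nu<1/16.
\end{cases}
\]

\begin{thm}\label{rates}
Every expanding solution of the Einstein-Vlasov-Maxwell system with Bianchi I symmetry satisfies, as $t\to\infty$,
\begin{gather*}
H=\tfrac23t^{-1}\big(1+O(t^{-2/3})\big),\qquad q=\tfrac12+O(t^{-2/3}),\\
\Sigma=O(t^{-2/3}),\qquad S/\rho=O(t^{-2/3}),\qquad B=O(t^{-1/3}).
\end{gather*}
If $h(t_0)\neq0$, then $t^{1/3}B$ has a positive limit and the following hold.
\begin{enumerate}
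\item If $\nu=0$ and $E(t_0)=0$, then
\[
\Sigma_+=\tfrac23B^2+O(t^{-1}),\qquad \Sigma^\perp=O(t^{-1}),\qquad \hat P=O(t^{-4/3}).
\]
\item If $\nu>0$, then
\[
\Sigma_+=\tfrac23B^2+O(R),\qquad |\Sigma^\perp|+\hat P+\frac{|E|^2}{H^2}=O(R).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Integrating $dt/d\tau=\ell e^{3\tau/2}=e^{3\tau/2}+O(e^{\tau/2})$ gives
\[
t=\tfrac23e^{3\tau/2}\big(1+O(e^{-\tau})\big).
\]
The first group of estimates now follows from Theorem \ref{expansion}, with $B=\ell e^{-\tau/2}|b|$, $S=O(e^{-4\tau})$ and $\rho\geq3e^{-3\tau}$. For $\nu>0$ we also see that $e^{-\tau}\omega^2/R$ has a positive limit.

Since $b'=\Sigma b$ and $\Sigma$ is integrable, $b_\infty\neq0$ if and only if $h(t_0)\neq0$. In that case $\hat h=b_\infty/|b_\infty|+O(e^{-\tau})$. Replacing $\hat h$ by its limit changes $\Sigma_+$ and $\Sigma^\perp$ by $O(e^{-2\tau})$. Hence \eqref{exSigma} gives
\begin{align}
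\Sigma_+&=\tfrac23B^2+O(e^{-\tau}|W|+e^{-3\tau/2}),\nonumber\\
\Sigma^\perp&=e^{-\tau}W^\perp+e^{-3\tau/2}Y_\infty^\perp+O(e^{-3\tau/2}\omega^2),\label{perp}
\end{align}
where on the right $\perp$ refers to the direction of $b_\infty$. In the first case $E$ vanishes identically, so $D$, $A$ and $W$ vanish. In the second case $D,A=O(\omega)$ and $W=O(\omega^2)$. The claims follow from these formulas, \eqref{exE} and \eqref{exP}.
\end{proof}

\noindent{\bf Remark.} Together with the first group of estimates, part 1 gives all the decay rates in Theorem 1 of \cite{LN}, without any smallness assumption.

\section{Solutions with prescribed asymptotics}\label{prescribed}

\begin{thm}\label{scattering}
Fix the masses and charges. Every set of asymptotic data belongs to exactly one expanding solution. Thus Theorem \ref{expansion} defines a bijection between expanding solutions and asymptotic data.
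\end{thm}

\begin{proof}
Let $K$ be the disjoint union of the supports of the $f_s^\infty$, and put $d\mu=f_s^\infty d\eta$ and $\xi_\infty(\eta)=\eta$. By \eqref{asconstraints}, both \eqref{mu} and \eqref{xi} hold. Let $z_\infty=(D,D')(0)$ if $\nu>0$, and $z_\infty=D$ if $\nu=0$.

The form \eqref{ysystem} was derived from \eqref{b}--\eqref{ell} and \eqref{mu} alone. In the time $\varsigma$, its right hand side extends continuously by zero to $\varsigma=0$ and is Lipschitz in $y$ on bounded sets. By the Picard-Lindel\"of theorem there is a unique solution near $\varsigma=0$ with $y|_{\varsigma=0}=(b_\infty,z_\infty,\xi_\infty,Y_\infty)$. Undoing the changes of variables gives $h$, $E$, $P$ and $\sigma$ for large $\tau$. We set $H=e^{-3\tau/2}/\ell$ and $dt=d\tau/H$.

Define $f_s$ by transporting $f_s^\infty$ back from infinity with the flow of Lemma \ref{limits}. Then \eqref{vlasov} holds. The curve $P(\cdot,k)$ is the characteristic which ends at $\eta=k$, and the flow preserves volume. Hence \eqref{moments} holds. It follows that \eqref{maxwell}, \eqref{gauss}, \eqref{nu}, \eqref{evsigma} and \eqref{hamilton} are satisfied.

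It remains to check \eqref{evH} and \eqref{momentum}. As $\mathcal C=0$ and $H>0$, the first identity in \eqref{propagation} gives \eqref{evH}. The second gives $(e^{4\tau}j)'=-\Sigma\,e^{4\tau}j$. By \eqref{j} and \eqref{asconstraints} we have $e^{4\tau}j\to0$. Since $\Sigma$ is integrable, $j=0$. We have thus obtained an expanding solution, and by construction it has the prescribed asymptotic data.

Conversely, take any expanding solution with these asymptotic data. Relabel its characteristics by the homeomorphism $\xi_\infty$ from the proof of Theorem \ref{expansion}. Its variable $y$ then solves the same equation with the same value at $\varsigma=0$. It therefore agrees with the solution just constructed for large $\tau$, and so do the $f_s$, which are obtained from $f_s^\infty$ by the same flow. Uniqueness for the Cauchy problem completes the proof.
\end{proof}

We can now show that the rates are optimal. We say that initial data converge if $H$, $\sigma$, $E$, $h$ and $\hat P$ converge and the $f_s$ converge uniformly.

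\begin{thm}\label{sharp}
Fix the masses, the charges and the ratios $n_s/n_1$, with $\nu>0$. Among the initial data which satisfy the constraints and have $H>0$, there is an open and dense set on which $h\neq0$ and each of
\[
\frac{|\Sigma^\perp|}{R},\qquad \frac{\hat P}{R},\qquad \frac{|E|^2}{H^2R}
\]
has a finite positive upper limit as $t\to\infty$. On this set the three quantities converge if $\nu\leq1/16$, and they are asymptotic to periodic functions of $\ln t$ if $\nu>1/16$.
\end{thm}

\begin{proof}
We first find an open and dense set of triples $(b_\infty,z_\infty,Y_\infty)$ for which the conclusion holds.

Let $\nu\leq1/16$. Then $D/\omega\to c$ and $D'/\omega\to\lambda_+c$, where $c\in\R^3$ is a surjective linear function of $z_\infty$. Also $W/\omega^2\to\lambda_+\nu^{-1}\tf{c\otimes c}$ and $e^{-\tau/2}=o(\omega^2)$. We require $c\times b_\infty\neq0$. Then $\tf{c\otimes c}^\perp\neq0$. Indeed, otherwise $c\otimes c-\alpha\,b_\infty\otimes b_\infty$ would be a multiple of the identity for some $\alpha$. Having rank at most two, it would vanish, and $c$ would be parallel to $b_\infty$. The three positive limits now follow from \eqref{perp}, \eqref{exP} and \eqref{exE}.

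Let $\nu>1/16$. Then $e^{\tau/4}D$, $e^{\tau/4}A$ and $e^{\tau/2}W$ are periodic in $\tau$. We require $b_\infty\neq0$, $z_\infty\neq0$ and $(W(0)+Y_\infty)^\perp\neq0$. The same three formulas show that each quantity is asymptotic to a periodic function of $\tau$ which is not identically zero. Moreover $\tau-\frac23\ln t$ converges.

It remains to transfer openness and density to the initial data. The constants in Lemmas \ref{monotone}--\ref{limits} can be chosen uniformly when $|\tau_0|$, $H(t_0)$ and $\hat P(t_0)$ range over bounded sets. So $(b,z,Y)$ converges to its limit locally uniformly with respect to the initial data. At a fixed $\tau$ it depends continuously on them. To see this, replace each part of $K$ by a fixed large ball and regard $\mu$ as a parameter in the differential equation. Hence $(b_\infty,z_\infty,Y_\infty)$ is continuous in the initial data, and our condition is open.

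For density, take any solution and perturb $(b_\infty,z_\infty,Y_\infty)$, keeping the $f_s^\infty$ fixed. Since $D(\infty)=0$, this respects \eqref{asconstraints}, and it does not change the ratios $n_s/n_1$. Theorem \ref{scattering} provides the corresponding solutions. The equation for $y$ is defined and locally Lipschitz on the whole compact interval $0\leq\varsigma\leq e^{-\epsilon\tau_0}$. By continuous dependence, the perturbed solutions exist on this interval and converge there as the perturbation tends to zero. The vector fields $V_s$ converge locally uniformly and obey uniform bounds as in Lemma \ref{limits}, so their flows converge too. Thus the perturbed data at $\tau_0$ converge to the given ones.
\end{proof}

\noindent{\bf Remark.} The rates in part 1 of Theorem \ref{rates} are also optimal. There $e^{2\tau}\hat P\to\|\xi_\infty\|^2>0$ and $e^{3\tau/2}\Sigma^\perp\to Y_\infty^\perp$, and $Y_\infty$ is arbitrary by Theorem \ref{scattering}.

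\section{Conclusions and Outlook}

We have described the future of all expanding Bianchi I solutions with massive collisionless particles, of compact momentum support, and an electromagnetic field. All of them isotropise and become dust-like. The rates found in \cite{LN} for $H$, $q$, $B$ and $\Sigma_+$ hold for large data and for any charges.

The other two rates of \cite{LN} do depend on the charges. For generic data, any non-zero charges slow down the decay of the momenta, because the electric field makes the species drift relative to each other. The rate $t^{-1}$ for $\Sigma^\perp$ persists when $\nu>1/16$ and generically fails when $0<\nu\leq1/16$. This is not an effect of large data, since every solution induces arbitrarily small $\Sigma$, $B$, $E/H$ and $\hat P$ on late time slices. For a hydrogen plasma $\nu$ is of order $10^{39}$. The non-oscillating regime concerns very weakly charged matter, for instance two species of mass $m$ and charges $\pm Q$ with $Q^2/m^2\leq1/48$.

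The inequality \eqref{Z} uses only the Einstein equations, the form of the energy-momentum tensor and the conservation of rest mass. It therefore also holds for regular solutions with elastic collisions, and may help to remove the smallness assumption in \cite{LLN}. We have not treated collisions here, and we expect them to change the rates by damping the drift. Other open directions are the higher Bianchi types and plasmas of massless particles, for which the plasma frequency is no longer comparable to $H$.

\end{document}
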